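\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{madef}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Bic}{\mathsf{B}}
\newcommand{\Ibas}{\mathcal{I}^{\mathrm{bas}}}
\newcommand{\Iind}{\mathcal{I}^{\mathrm{ind}}}
\newcommand{\Rec}{\mathsf{R}}

\title{Quadratic Gröbner bases for toric ideals of bicircular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit monomial order for which the toric ideal of any bicircular matroid has a quadratic Gröbner basis. This answers, for all bicircular matroids, the two questions of Herzog and Hibi on quadratic Gröbner bases and Koszulness of base rings. The same order works for the toric ideal of independent sets, so the pseudoforest polytope of every graph has a regular unimodular flag triangulation.
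\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{White} White conjectured that the toric ideal $\Ibas_M$ of relations between the bases of a matroid $M$ is generated by quadrics. Herzog and Hibi \cite{HH} later asked two stronger questions: is the base ring of $M$ Koszul, and does $\Ibas_M$ have a quadratic Gröbner basis? The second property amounts to the existence of a regular unimodular flag triangulation of the base polytope.

The second question has a negative answer in general. The Fano matroid is a counterexample, as shown by De Loera--Ferroni--Morales--Rambau \cite{DFMR} and by Backman--Cheung--Lasoń--Liu--Michałek \cite{BCLLM}. The problem is now to determine which matroids have a quadratic Gröbner basis, see \cite[Section 5]{BCLLM}.

The classical positive results come from sorting. They cover uniform matroids \cite{Sturmfels}, lattice path matroids \cite{Schweig} and, more generally, the base-sortable matroids of Blum \cite{Blum}. Shibata \cite{Shibata} proved that the property is preserved by $2$-sums, and almost all matroids on at most eight elements have been settled by computer \cite{BCLLM}. Among polymatroids, graphical zonotopes were recently treated by Backman--Santos \cite{BS}. For an arbitrary matroid one has a squarefree initial ideal (Backman--Liu \cite{BL}) and degree bounds which grow with the rank (Lasoń \cite{Lason}).

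In this article we consider the following class, which is the best known family of matroids on the edges of a graph after graphic matroids.

\begin{madef}[Simões-Pereira, \cite{SP}]
Let $G$ be a finite graph, possibly with loops and parallel edges. The \emph{bicircular matroid} $\Bic(G)$ is the matroid on the edges of $G$ whose independent sets are the \emph{pseudoforests}, that is, the sets of edges with at most one cycle in each connected component.
\end{madef}

Bicircular matroids are transversal \cite{Matthews}, so they fall under the next result. They are also among the frame matroids studied by McGuinness \cite{McGuinness}.

\begin{theo}[Lasoń--Michałek, \cite{LM}]
The toric ideal of a strongly base orderable matroid, in particular of a transversal matroid, is generated by quadrics.
\end{theo}

To our knowledge, neither question of Herzog and Hibi has been answered in the literature for bicircular matroids. These matroids need not be base-sortable (Example \ref{exsort}). Conca's theorem \cite{Conca} on the Koszulness of transversal polymatroids does not apply either, since a basis of a transversal polymatroid may use an element several times. We settle both questions.

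\begin{theo}\label{theointro}
For every graph $G$, the toric ideal of the bases of $\Bic(G)$ and the toric ideal of the independent sets of $\Bic(G)$ have quadratic Gröbner bases with squarefree leading terms, over every field.
\end{theo}

\begin{coro}\label{corointro}
The base ring of a bicircular matroid is Koszul. Its base polytope and its independence polytope have regular unimodular flag triangulations.
\end{coro}

We prove Theorem \ref{theointro} by describing the normal monomials of degree $2$, and then showing that each multidegree contains only one monomial all of whose quadratic divisors are normal.

The first part of our order selects a cheapest orientation of the edges. This device is well known: it underlies the cycle signatures of Backman--Baker--Yuen \cite{BBY} and the regular fine mixed subdivisions of \cite{Postnikov,BS}. Its drawback is that a long, wrongly oriented cycle may be spread over many factors of a monomial, so that no pair of factors sees it. Examples of this phenomenon are given in \cite[Section 4]{BS}.

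The second part of the order removes this drawback. We cut each oriented pseudoforest into rooted trees, and we compare monomials one root at a time, across all their factors. Comparing successive truncations is reminiscent of \cite{BL}. Here it forces each tree to be a tree of longest paths among the arcs still available to it. The classical optimality inequalities for such trees (see \cite[Chapter 8]{Schrijver}) involve one extra arc at a time, so they can be checked on pairs of factors. Summing them along a cycle rules out the wrong orientation.

Section \ref{secprelim} contains the definitions and the facts on orientations that we need. Theorem \ref{theointro} is proved in Section \ref{secmain}. Section \ref{secappl} gives its consequences, including Corollary \ref{corointro}. Section \ref{secfurther} discusses graphic matroids, which our result does not cover.

\section{Preliminaries}\label{secprelim}

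\subsection{Toric ideals of matroids}

Let $\K$ be a field and let $M$ be a matroid on a set $E$.

\begin{madef}[Toric ideals]
The ideal $\Iind_M$ is the kernel of the morphism
\[
\K[z_I \mid I \text{ independent in } M]\longrightarrow \K[s,\,x_e \mid e\in E],\qquad z_I\longmapsto s\prod_{e\in I}x_e .
\]
The ideal $\Ibas_M$ is the kernel of its restriction to $\K[z_B\mid B \text{ a basis of } M]$, and the image of this restriction is the \emph{base ring} of $M$. A \emph{fiber} is a non-empty set consisting of all the monomials in the $z_I$ with a given image.
\end{madef}

Fix a monomial order. A monomial is \emph{normal} if it is the smallest element of its fiber. We call it \emph{pairwise normal} if all its divisors of degree $2$ are normal. We will use the following standard dimension argument, see \cite[Chapter 4]{Sturmfels}.

\begin{lemma}\label{lemmacrit}
If every fiber contains at most one pairwise normal monomial, then $\Iind_M$ and $\Ibas_M$ have quadratic Gröbner bases with squarefree leading terms.
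\end{lemma}

\begin{proof}
The normal monomials are the monomials outside the initial ideal of $\Iind_M$. Each fiber contains exactly one of them, and it is pairwise normal. By hypothesis, every pairwise normal monomial is therefore normal, which says that the initial ideal is generated in degree $2$. A square $z_I^2$ is alone in its fiber, so the generators are squarefree. By counting elements, a fiber which contains a product of bases contains only products of bases. Hence the same argument applies to $\Ibas_M$.
\end{proof}

\subsection{Arcs and selections}

From now on we fix a graph $G=(V,E)$ with $E=\{1,\dots,m\}$, and we put $M=\Bic(G)$. We enlarge $G$ by a vertex $*$, a loop at $*$, and an edge between $*$ and each $v\in V$. The enlarged graph carries the following \emph{arcs}.
\begin{itemize}
\item Each edge $e\in E$ which is not a loop gives two opposite arcs $e^+$ and $e^-$, named arbitrarily. Each loop $e\in E$ gives a single arc $e^+$.
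\item The edge between $v$ and $*$ gives a single arc $g_v$, directed from $v$ to $*$.
\item The loop at $*$ gives a single arc $o$.
\end{itemize}
We write $|a|$ for the edge underlying an arc $a$, and $\bar a$ for the opposite arc when it exists. We order the arcs by
\[
o<(\text{the arcs } g_v \text{ in any order})<1^-<1^+<2^-<2^+<\dots ,
\]
skipping $e^-$ when $e$ is a loop. Opposite arcs are consecutive, so whenever $\bar b$ exists we have
\begin{equation}\label{eqopp}
b\geq a \ \text{ and }\ |b|\neq |a| \quad\Longrightarrow\quad \bar b>a .
\end{equation}

The \emph{gain} of an arc is defined by
\[
\gamma(e^-)=3^{-e},\qquad \gamma(e^+)=-3^{-e},\qquad \gamma(g_v)=\gamma(o)=0,
\]
and it is extended additively to walks and to multisets of arcs. Paths, cycles and walks of arcs are always directed. Paths and cycles repeat neither vertices nor edges, so that $\{e^+,e^-\}$ is not a cycle. A cycle in $G$ has non-zero gain, and this gain is positive exactly when its smallest edge $e$ is traversed as $e^-$. By uniqueness of balanced ternary expansions, a path with given endpoints is determined by its gain.

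\begin{madef}[Selection]
A \emph{selection} is a set $\varphi$ of arcs with distinct underlying edges, containing exactly one arc $\varphi(v)$ with tail $v$ for each $v\in V\cup\{*\}$. It \emph{represents} the set of edges of $E$ underlying its arcs.
\end{madef}

A set of edges is a pseudoforest if and only if it can be oriented so that at most one edge leaves each vertex. Thus the sets represented by selections are exactly the independent sets of $M$.

\subsection{Admissible orientations}

\begin{madef}[Admissibility]
A set or multiset of arcs is \emph{admissible} if it contains no cycle of positive gain and no path of positive gain ending at $*$.
\end{madef}

A closed walk decomposes into cycles and pairs of opposite arcs. Hence all closed walks in an admissible set have non-positive gain.

\begin{lemma}\label{lemmaorient}
Let $y$ be a multiset sum of $k$ selections. Consider all the sums of $k$ selections which use each edge of $E$ as many times as $y$ does. Exactly one of these multisets of arcs is admissible, and it has strictly smaller gain than all the others.
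\end{lemma}

\begin{proof}
Suppose that $y$ is not admissible. If it contains a cycle of positive gain, reverse one copy of this cycle. Otherwise it contains a path $P$ in $G$ of positive gain, from some $u$ to some $v$, together with $g_v$. In that case replace one copy of $P$ and $g_v$ by the reversed path and $g_u$.

In both cases the gain decreases, each vertex is still the tail of $k$ arcs, and each edge of the enlarged graph is still used at most $k$ times. Form the bipartite multigraph in which each arc joins its tail to its underlying edge. König's edge colouring theorem splits it into $k$ matchings, which are selections. Therefore every multiset of minimal gain is admissible.

It remains to show that two admissible multisets $y,y'$ in the family are equal. Put $d=y-y'$. Then $d$ vanishes on loops, $d(\bar a)=-d(a)$, and the values of $d$ on the arcs leaving any vertex sum to zero. Let $D$ be the set of arcs of $G$ on which $d$ is positive. If $D$ is empty then $d=0$.

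If $D$ contains a cycle, then $y$ contains this cycle and $y'$ contains its reverse. One of the two has positive gain, a contradiction. Otherwise let $P$ be a maximal path in $D$, from $u$ to $v$. No arc of $D$ enters $u$ or leaves $v$, so $d(g_u)<0<d(g_v)$. Then $y$ contains $P$ followed by $g_v$, and $y'$ contains the reverse of $P$ followed by $g_u$. These paths have opposite non-zero gains, which is again a contradiction.
\end{proof}

Taking $k=1$, each independent set is represented by a unique admissible selection. We will therefore index the variables by admissible selections and write them $z_\varphi$.

\section{The main results}\label{secmain}

We first define the monomial order. We then establish two inequalities and an exchange property for normal monomials of degree $2$, and deduce that a pairwise normal monomial is determined by its fiber.

\subsection{The order on monomials}

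Let $\varphi$ be a selection. The \emph{orbit} of a vertex $v$ is the infinite walk which starts at $v$ and follows the arcs of $\varphi$.

\begin{madef}[Levels and pieces]
The \emph{level} $\ell_\varphi(v)$ is the smallest arc on the orbit of $v$. For an arc $a$, the \emph{piece} of $\varphi$ at $a$ is
\[
\varphi^a=\{\varphi(v)\mid \ell_\varphi(v)=a\}.
\]
\end{madef}

The pieces partition $\varphi$. We have $\ell_\varphi(v)\leq\varphi(v)$, and levels weakly increase along an orbit.

Let $t$ be the tail of $a$. If $v$ has level $a$, we call the part of its orbit up to the first visit of $t$ the \emph{tree path} of $v$, and we denote its gain by $\pi_\varphi(v)$. All the vertices of this path have level $a$. Thus a non-empty piece $\varphi^a$ consists of $a$ and of a tree directed towards $t$. The values of $\pi_\varphi$ on this tree depend only on the piece.

For each arc $a$, choose a total order $\prec$ on the possible pieces at $a$, including the empty one, subject to two rules:
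\begin{itemize}
\item a piece with more arcs comes first;
\item among pieces with the same number of arcs, one with a larger sum of the values of $\pi$ comes first.
\end{itemize}
The \emph{record} of $\varphi$ at $a$ is the sequence $\Rec_a(\varphi)=(\varphi^c)_{c\leq a}$. We order the records at $a$ lexicographically, starting from the smallest arc $c$, and we denote this order by $\prec$ as well.

\begin{madef}[The monomial order]\label{deforder}
Monomials $z_{\varphi_1}\cdots z_{\varphi_k}$ are compared as follows.
\begin{enumerate}
\item The monomial of smaller degree is smaller.
\item If the degrees agree, the monomial of smaller total gain $\sum_i\gamma(\varphi_i)$ is smaller.
\item If the gains also agree, take the smallest arc $a$ at which the multisets of records $\{\Rec_a(\varphi_1),\dots,\Rec_a(\varphi_k)\}$ of the two monomials differ. List both multisets in increasing order. The monomial with the lexicographically smaller list is smaller.
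\end{enumerate}
\end{madef}

This is a total order, because the record at the last arc determines the selection. The third rule compares lexicographically the numbers of factors having each given record, and these numbers are additive under products. Hence it is a monomial order. It is the only one used below.

\subsection{The normal monomials of degree 2}

Throughout this subsection $z_\varphi z_\psi$ is a normal monomial. We allow $\varphi=\psi$.

\begin{lemma}\label{lemmapairadm}
The set $\varphi\cup\psi$ is admissible.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lemmaorient} gives two selections which together use the same edges of $E$ and have smaller total gain. Replacing each by the admissible selection representing the same independent set does not increase the gain. We obtain a smaller monomial in the same fiber.
\end{proof}

View $\varphi$ and $\psi$ as matchings between vertices and edges. Their symmetric difference is a disjoint union of alternating paths and cycles. An alternating cycle would give a cycle of $G$ whose two orientations lie in $\varphi\cup\psi$, contradicting Lemma \ref{lemmapairadm}.

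The vertices at which $\varphi$ and $\psi$ differ are therefore partitioned into \emph{chains}. A chain is a sequence of distinct vertices $v_0,\dots,v_n$, with $n\geq0$, such that
\[
\psi(v_i)=\overline{\varphi(v_{i+1})}\qquad (0\leq i<n),
\]
the edge $|\varphi(v_0)|$ is not used by $\psi$, and the edge $|\psi(v_n)|$ is not used by $\varphi$. Thus $\varphi$ contains the path $v_n\to\dots\to v_0$, and $\psi$ contains its reverse.

Exchanging $\varphi(v_i)$ and $\psi(v_i)$ for all the vertices of one chain produces two selections $\varphi'$ and $\psi'$. They are admissible, since they lie in $\varphi\cup\psi$. The monomial $z_{\varphi'}z_{\psi'}$ has the same fiber and the same gain as $z_\varphi z_\psi$.

\begin{lemma}\label{lemmaswap}
Let $a$ be an arc, and let $\varphi',\psi'$ be obtained by exchanging along a chain. Assume that every vertex of the chain has level at least $a$ in both $\varphi$ and $\psi$. If $\Rec_a(\psi)\prec\Rec_a(\varphi)$, assume moreover that these vertices have level greater than $a$ in $\psi$. Then ${\varphi'}^c=\varphi^c$ for all $c<a$, and $\varphi^a\preceq{\varphi'}^a$.
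\end{lemma}

\begin{proof}
We start with an observation. Suppose that two selections $\chi,\chi'$ have the same pieces at all arcs smaller than $c$, and agree at every vertex of level $c$ in $\chi$. Then
\begin{equation}\label{eqgrow}
\chi^c\subseteq{\chi'}^c,\qquad\text{and hence}\qquad \Rec_c(\chi')\preceq\Rec_c(\chi).
\end{equation}
Indeed, a vertex of level $c$ in $\chi$ keeps its tree path and the arc $c$, so its level in $\chi'$ is at most $c$. It cannot be smaller, because the earlier pieces agree.

Suppose that the exchange modifies a piece of $\varphi$ or of $\psi$ at some arc $c<a$, and take $c$ minimal. By \eqref{eqgrow} both records at $c$ weakly decrease, and one of them decreases strictly. Then $z_{\varphi'}z_{\psi'}$ is smaller than $z_\varphi z_\psi$, which is impossible. So all the pieces at arcs smaller than $a$ are unchanged.

Suppose now that ${\varphi'}^a\prec\varphi^a$, so that $\Rec_a(\varphi')\prec\Rec_a(\varphi)$. If $\Rec_a(\varphi)\preceq\Rec_a(\psi)$, the minimum of the two records at $a$ has strictly decreased. Otherwise the chain avoids the vertices of level $a$ in $\psi$, and \eqref{eqgrow} gives $\Rec_a(\psi')\preceq\Rec_a(\psi)$. In both cases $z_{\varphi'}z_{\psi'}$ is smaller than $z_\varphi z_\psi$, a contradiction.
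\end{proof}

One may think of the pieces as being formed one after another, by increasing level and, at a given level, by increasing record. The next definition describes the arcs of $\psi$ which have not yet been used when the piece $\varphi^a$ is formed.

\begin{madef}[Available arc]
An arc $b=\psi(v)$ is \emph{available to $\varphi$ at $a$} if $\ell_\varphi(v)\geq a$ and one of the following holds:
\begin{itemize}
\item $\ell_\psi(v)>a$;
\item $\ell_\psi(v)=a$ and $\Rec_a(\varphi)\preceq\Rec_a(\psi)$.
\end{itemize}
\end{madef}

The following proposition is the main step of the proof.

\begin{prop}\label{proppair}
Let $z_\varphi z_\psi$ be normal, and let $b\in\psi$ be an arc from $v$ to $w$ which is available to $\varphi$ at $a$.
\begin{enumerate}
\item If $b=a$, and no piece $\varphi^c$ with $c<a$ contains an arc opposite to $a$, then $a\in\varphi^a$.
\item If $|b|\neq|a|$ and $\ell_\varphi(w)=a$, then $\ell_\varphi(v)=a$ and
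\begin{equation}\label{eqbellman}
\pi_\varphi(v)\geq\gamma(b)+\pi_\varphi(w).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\psi(v)=a$, availability gives $\ell_\psi(v)=a$ and $\Rec_a(\varphi)\preceq\Rec_a(\psi)$. As $\ell_\varphi(v)\geq a$, it is enough to prove $a\in\varphi$. Suppose the contrary. Then $\varphi^a$ is empty, and $v=v_j$ belongs to a chain $v_0,\dots,v_n$. We check that all the vertices of this chain have level at least $a$ in both selections.

The vertices $v_i$ with $i\leq j$ lie on the orbit of $v$ in $\varphi$, so their levels in $\varphi$ are at least $a$. Similarly, the vertices $v_i$ with $i\geq j$ have level at least $a$ in $\psi$.

For $i<j$, the arc $\psi(v_i)$ is opposite to $\varphi(v_{i+1})\geq a$. Its edge is not $|a|$, because $\psi$ uses that edge at $v_j$. By \eqref{eqopp} we get $\psi(v_i)>a$. The orbit of $v_i$ in $\psi$ consists of such arcs followed by the orbit of $v$, so $\ell_\psi(v_i)\geq a$.

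In the same way $\varphi(v_i)>a$ for $i>j+1$. If $j<n$ then $\varphi(v_{j+1})=\bar a$. This arc is also greater than $a$, since otherwise it would lie in a piece $\varphi^c$ with $c<a$. Hence $\ell_\varphi(v_i)\geq a$ for $i>j$.

We may now apply Lemma \ref{lemmaswap}. After the exchange, the pieces of $\varphi$ at arcs smaller than $a$ are unchanged, and $\varphi'(v)=a$. So ${\varphi'}^a$ is not empty and ${\varphi'}^a\prec\varphi^a$, contradicting the lemma.

\medskip
(2) Since $w$ has level $a$, we have $a\in\varphi$. Let $t$ be the tail of $a$, and write $\pi$ for $\pi_\varphi$.

If $b\in\varphi$, the orbit of $v$ passes through $w$. Then $v$ has level $a$ and \eqref{eqbellman} is an equality. If $\bar b\in\varphi$, then $v$ is the second vertex on the tree path of $w$, and the same conclusions hold. We may therefore assume that $\varphi$ does not use $|b|$.

Then $v=v_n$ is the last vertex of a chain $v_0,\dots,v_n$. This chain lies on the orbit of $v$ in $\varphi$, so all its vertices have level at least $a$ in $\varphi$. Let $P$ be the tree path of $w$.

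\medskip
\noindent\textbf{Case 1.} The path $P$ meets the chain.

Take $i$ maximal such that $v_i$ lies on $P$. Then $v_i$ has level $a$, and none of $v_{i+1},\dots,v_n$ is equal to $t$. So $v$ has level $a$, and its tree path passes through $v_i$. Go from $v_i$ to $v$ in $\psi$, then along $b$, then along $P$ back to $v_i$. This is a closed walk in $\varphi\cup\psi$, of gain
\[
\bigl(\pi(v_i)-\pi(v)\bigr)+\gamma(b)+\bigl(\pi(w)-\pi(v_i)\bigr).
\]
This gain is non-positive by Lemma \ref{lemmapairadm}, which proves \eqref{eqbellman}.

\medskip
\noindent\textbf{Case 2.} The path $P$ does not meet the chain.

In particular $t$ is not on the chain, so no arc $\varphi(v_i)$ has underlying edge $|a|$. By \eqref{eqopp} we have $\psi(v_i)>a$ for all $i<n$. Hence every $v_i$ has level at least $a$ in $\psi$, and level greater than $a$ if $v$ does. As $b$ is available, the hypotheses of Lemma \ref{lemmaswap} hold.

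Let $\varphi'$ be the result of the exchange. By the lemma, $\varphi$ and $\varphi'$ have the same vertices of level at least $a$. Such a vertex has level $a$ in $\varphi'$ exactly when its orbit in $\varphi'$ visits $t$. In $\varphi'$ every vertex of the chain leads to $v$, then to $w$, and then along $P$ to $t$. Therefore all the vertices of the chain have level $a$ in $\varphi'$. So do all the vertices of level $a$ in $\varphi$, since their tree paths either are unchanged or run into the chain.

If $\ell_\varphi(v)\neq a$, then ${\varphi'}^a$ has more arcs than $\varphi^a$, contradicting Lemma \ref{lemmaswap}. Thus $\ell_\varphi(v)=a$, and the whole chain lies on the tree path of $v$. Put
\[
\delta=\gamma(b)+\pi(w)-\pi(v).
\]
For every $i$ we have
\[
\pi_{\varphi'}(v_i)=\bigl(\pi(v_i)-\pi(v)\bigr)+\gamma(b)+\pi(w)=\pi(v_i)+\delta .
\]
The exchange therefore adds $\delta$ to $\pi$ at each vertex of level $a$ whose tree path meets the chain, and leaves $\pi$ unchanged at the other vertices of level $a$. If $\delta>0$, then either ${\varphi'}^a$ has more arcs than $\varphi^a$, or it has the same number of arcs and a larger sum. Both contradict Lemma \ref{lemmaswap}. Hence $\delta\leq0$, which is \eqref{eqbellman}.
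\end{proof}

\subsection{Reconstruction of a pairwise normal monomial}

Let $z_{\varphi_1}\cdots z_{\varphi_k}$ be pairwise normal. Squares of variables are normal, so Proposition \ref{proppair} applies to every pair $(\varphi_i,\varphi_j)$, including $i=j$. We first show that the fiber determines the multiset of arcs.

\begin{prop}\label{propadm}
If $z_{\varphi_1}\cdots z_{\varphi_k}$ is pairwise normal, then $\varphi_1+\dots+\varphi_k$ is admissible.
\end{prop}

\begin{proof}
Suppose that the sum contains a cycle $C$ of positive gain, or a path $C$ of positive gain ending at $*$. Let $a$ be the smallest of the levels $\ell_{\varphi_i}(v)$, where $v$ runs over the vertices of $C$ and $1\leq i\leq k$. Among the factors in which some vertex of $C$ has level $a$, choose one, say $\varphi$, with the smallest record at $a$.

By these choices every arc of $C$ is at least $a$. It is also available to $\varphi$ at $a$, as an arc of any factor which contains it.

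\medskip
\noindent\textbf{Case 1.} $C$ is a path from a vertex $u$ to $*$.

Then $a=o$. Applying Proposition \ref{proppair}(2) backwards along $C$ gives $\ell_\varphi(u)=o$ and $\pi_\varphi(u)\geq\gamma(C)>0$. The tree path of $u$ contradicts the admissibility of $\varphi$.

\medskip
\noindent\textbf{Case 2.} $C$ is a cycle which does not use the edge $|a|$.

Start from a vertex of $C$ of level $a$ in $\varphi$, and apply Proposition \ref{proppair}(2) backwards around $C$. All the vertices of $C$ have level $a$, and \eqref{eqbellman} holds for all its arcs. The sum of these inequalities is $\gamma(C)\leq0$, a contradiction.

\medskip
\noindent\textbf{Case 3.} $C$ is a cycle which uses the edge $e=|a|$.

Then $e$ is the smallest edge of $C$. As $C$ has positive gain it contains $e^-$, and $e^-\geq a$ forces $a=e^-$. The rest of $C$ is a path from the head of $a$ to its tail. Applying Proposition \ref{proppair}(2) backwards along this path shows that the head of $a$ has level $a$ in $\varphi$. Its tree path and $a$ form a cycle in $\varphi$ whose smallest arc is $e^-$. This contradicts the admissibility of $\varphi$.
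\end{proof}

We next show that the multiset of arcs determines all the pieces.

\begin{prop}\label{propunique}
Let $z_{\varphi_1}\cdots z_{\varphi_k}$ and $z_{\psi_1}\cdots z_{\psi_k}$ be pairwise normal. If $\sum_i\varphi_i=\sum_i\psi_i$, then the two monomials are equal.
\end{prop}

\begin{proof}
Let $y$ be the common sum, and suppose that the monomials differ. Let $a$ be the smallest arc at which their multisets of records differ. Number the factors of each monomial by increasing record at $a$. Records are ordered lexicographically, so $\varphi_j^c=\psi_j^c$ for all $j$ and all $c<a$.

Let $i$ be the smallest index with $\varphi_i^a\neq\psi_i^a$. The multiset and the set
\[
\rho=y-\sum_{j=1}^k\sum_{c<a}\varphi_j^c-\sum_{j<i}\varphi_j^a,
\qquad
F=\{v\mid\ell_{\varphi_i}(v)\geq a\}
\]
do not change if every $\varphi_j$ is replaced by $\psi_j$.

An arc of $\rho$ lies in a piece $\varphi_j^c$ with $c>a$, or with $c=a$ and $j\geq i$. If its tail is in $F$, it is therefore available to $\varphi_i$ at $a$. This applies in particular to all the arcs of $\psi_i^a$.

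Assume that $\psi_i^a$ is not empty. Then $a$ is available to $\varphi_i$ at $a$. The pieces $\varphi_i^c=\psi_i^c$ with $c<a$ contain no arc opposite to $a$, because $a\in\psi_i$. Proposition \ref{proppair}(1) gives $a\in\varphi_i^a$.

The other arcs of $\psi_i^a$ have underlying edges different from $|a|$. By Proposition \ref{proppair}(2) and induction on the length of the tree path in $\psi_i$, we obtain
\[
\ell_{\psi_i}(v)=a\quad\Longrightarrow\quad \ell_{\varphi_i}(v)=a\ \text{ and }\ \pi_{\varphi_i}(v)\geq\pi_{\psi_i}(v).
\]
This implication holds trivially if $\psi_i^a$ is empty.

By symmetry, $\varphi_i$ and $\psi_i$ have the same vertices of level $a$, with the same values of $\pi$. The two tree paths of such a vertex have the same endpoints and the same gain, so they coincide. Hence $\varphi_i^a=\psi_i^a$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

The next statement is a precise form of Theorem \ref{theointro}.

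\begin{theo}\label{theomain}
Let $M$ be a bicircular matroid. For the order of Definition \ref{deforder}, the initial ideals of $\Iind_M$ and $\Ibas_M$ are generated by squarefree monomials of degree $2$.
\end{theo}

\begin{proof}
Consider two pairwise normal monomials in the same fiber. By Proposition \ref{propadm}, their multisets of arcs are admissible. By Lemma \ref{lemmaorient}, these multisets are equal. By Proposition \ref{propunique}, the monomials are equal. We conclude by Lemma \ref{lemmacrit}.
\end{proof}

An algebra whose defining ideal has a quadratic Gröbner basis is Koszul, so we obtain the first part of Corollary \ref{corointro}.

\begin{coro}
The base ring of a bicircular matroid and the toric ring of its independent sets are Koszul over every field.
\end{coro}

\section{Application to matroid polytopes}\label{secappl}

\subsection{Flag triangulations}

The independence polytope of a matroid is the convex hull of the indicator vectors of its independent sets. The base polytope is the face spanned by the bases. A triangulation is \emph{flag} if its minimal non-faces have two elements.

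\begin{coro}\label{corotri}
The independence polytope and the base polytope of a bicircular matroid have regular unimodular flag triangulations.
\end{coro}

\begin{proof}
A squarefree initial ideal of a homogeneous toric ideal is the Stanley--Reisner ideal of a regular triangulation, which is unimodular for the lattice generated by the configuration \cite[Theorem 8.3 and Corollary 8.9]{Sturmfels}. For the independence polytope this lattice is $\mathbb{Z}^E$, because the empty set and all singletons are independent. The triangulation is flag since the initial ideal is quadratic. All three properties pass to faces.
\end{proof}

Caviglia, Constantinescu and Varbaro \cite{CCV} proved that the $h$-vector of a Cohen--Macaulay flag complex is the $f$-vector of a simplicial complex. The $h$-vector of a unimodular triangulation is the Ehrhart $h^*$-vector of the polytope, which gives the following consequence.

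\begin{coro}
The $h^*$-vectors of the two polytopes of Corollary \ref{corotri} are $f$-vectors of simplicial complexes.
\end{coro}

\subsection{The class of matroids with a quadratic Gröbner basis}

The matroids $M$ for which $\Ibas_M$ has a quadratic Gröbner basis form a class closed under minors and duality \cite[Section 5]{BCLLM} and under $2$-sums \cite{Shibata}. By Theorem \ref{theomain}, this class contains every matroid obtained from bicircular and base-sortable matroids by those operations. The following example shows that sorting cannot give Theorem \ref{theomain}.

\begin{ex}\label{exsort}
Let $G$ be the complete graph on four vertices with a loop $l_u$ at each vertex $u$. For each edge $uv$, the set $L_{uv}=\{l_u,uv,l_v\}$ is a flat of the connected matroid $\Bic(G)$. The restriction to this flat and the contraction by it are both connected, so it defines a facet of the base polytope \cite{FS}.

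If the bases were closed under sorting for some order on the edges, the base polytope would be alcoved \cite{LP}. Every flat defining a facet would then be a cyclic interval for this order. The three flats $L_{uv}$ containing a given loop $l_u$ have three elements each and meet pairwise in $l_u$ only. They cannot all be cyclic intervals, so $\Bic(G)$ is not base-sortable.
\end{ex}

\section{Further considerations}\label{secfurther}

\subsection{Graphic matroids}

It is conjectured in \cite{BCLLM} that the toric ideal of every dyadic matroid, and in particular of every graphic matroid, has a quadratic Gröbner basis. We do not prove this. The natural analogue of a selection for a spanning tree is an \emph{arborescence}, that is, a spanning tree directed towards a fixed root. Our proof fixes the multiset of arcs and then rearranges it by exchanges between two factors. For arborescences the second step can be impossible, even if one allows exchanges between any bounded number of factors.

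\begin{prop}
For every $n\geq3$ there is a rooted directed graph on $2n+2$ vertices whose toric ideal of arborescences is not generated in degrees less than $n$.
\end{prop}

\begin{proof}
Take a root $r$ and vertices $h$, $p_i$, $q_i$ for $i\in\mathbb{Z}/n$. The arcs are
\[
h\to r,\quad h\to p_i,\quad p_i\to q_i,\quad p_i\to q_{i+1},\quad p_i\to h,\quad q_i\to r,\quad q_i\to h .
\]
For $\varepsilon\in\{0,1\}$, let $T_i^\varepsilon$ consist of the path $h\to p_i\to q_{i+\varepsilon}\to r$ and the arcs from all the vertices off this path to $h$. Let $T^\varepsilon$ consist of $h\to r$, all the arcs $p_i\to q_{i+\varepsilon}$, and all the arcs $q_i\to h$. The sum $T^\varepsilon+\sum_iT_i^\varepsilon$ does not depend on $\varepsilon$. It contains each arc $h\to p_i$ and each arc $q_i\to r$ exactly once.

In any decomposition of this sum into arborescences, the one containing $h\to p_i$ must contain a path $p_i\to q_{\sigma(i)}\to r$ with $\sigma(i)\in\{i,i+1\}$. The map $\sigma$ is a bijection, so it is either the identity or the shift $i\mapsto i+1$. An exchange between fewer than $n$ arborescences preserves at least one value of $\sigma$, and hence preserves $\sigma$. The two decompositions above have different maps $\sigma$, so such exchanges do not connect them.
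\end{proof}

\subsection{Higher out-degrees}

Another natural family consists of the unions of several copies of a bicircular matroid. Their independent sets are the sets of edges which can be oriented with all out-degrees at most some fixed integer. The orbit of a vertex is no longer a single walk, so levels and pieces would need a new definition. We do not know whether Theorem \ref{theomain} extends to these matroids.

\end{document}
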